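\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ofM}{\overline{\mathfrak{M}}}
\newcommand{\Fib}{\mathfrak{Fib}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
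\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}

\title{Fibrations over stable varieties with arbitrary fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a fibration over a stable variety deforms uniquely along with its total space, without assuming that the fibers are stable. If the total space is normal and the base is klt, no further hypothesis is needed. In general we impose three conditions at the singularities, and we show that none of them can be omitted. The method also applies to pairs and to orbifold bases. It gives the logarithmic version of Patakfalvi's theorem on fibered stable varieties, and an \'etaleness criterion for twisted fibrations. Finally, we show that the closure of the fibered locus in the moduli space of stable surfaces need not be a union of connected components.
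\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\ofM_h$ be the moduli stack of stable varieties with Hilbert function $h$, over an algebraically closed field $k$ of characteristic zero. Patakfalvi \cite{Pat} proved that if $f\colon X\to Y$ is a stable family over a stable variety, then every infinitesimal deformation of $X$ comes from a unique deformation of $f$. He also proved that the forgetful map from the moduli stack of such fibrations to $\ofM_h$ is \'etale. The introduction of \cite{Pat} points to three situations that these results leave out: fibrations with bad fibers, stable pairs, and the twisted fibrations of Abramovich and Vistoli. This paper treats all three.

A \emph{fibration} is a projective morphism $f\colon X\to Y$ of demi-normal schemes which satisfies $f_*\sO_X=\sO_Y$ and maps generic points to generic points. A \emph{node} is a non-regular point of codimension one, that is, a generic point of the double locus.

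\begin{thm}\label{thm:main}
Let $f\colon X\to Y$ be a fibration onto a stable variety. Assume that
\begin{enumerate}
\item[(F1)] $f$ is flat over the nodes of $Y$,
\item[(F2)] every node of $X$ maps to a generic point or to a node of $Y$, and
\item[(F3)] $\dim X_y=\dim X-\dim Y$ at every point $y$ where $Y$ does not have rational singularities.
\end{enumerate}
Let $X_A$ be a flat deformation of $X$ over an Artinian local $k$-algebra $A$.
\begin{enumerate}
\item There is a deformation $f_A\colon X_A\to Y_A$ of $f$, and it is unique up to unique isomorphism.
\item Suppose that $X_A\to\Spec A$ is a stable family. If every fiber of $f$ contains a point where $f$ is smooth, then $Y_A\to\Spec A$ is a stable family. If $f$ is a stable family, then so is $f_A$.
\end{enumerate}
\end{thm}

In point (1), $X$ need not be semi-log canonical or $\mathbb Q$-Gorenstein, the fibers may be non-reduced, and $f$ need not be flat. Conditions (F1) and (F2) are empty when $X$ is normal, and (F3) is empty when $Y$ is klt.

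\begin{cor}\label{cor:klt}
Let $X$ be a normal projective variety, $Y$ a klt stable variety, and $f\colon X\to Y$ any morphism with $f_*\sO_X=\sO_Y$. Then every infinitesimal deformation of $X$ comes from a unique deformation of $f$.
\end{cor}

For the moduli version, let $\Fib_h$ be the stack of flat morphisms $X\to Y$ with reduced and connected fibers, where $X$ and $Y$ are stable and $X$ has Hilbert function $h$. Nothing else is required of the fibers.

\begin{thm}\label{thm:etale}
The forgetful morphism $F\colon\Fib_h\to\ofM_h$ is \'etale.
\end{thm}

Next comes the logarithmic case, which was expected in \cite{Pat}. The horizontal and the vertical boundary have to be deformed as separate divisors, since a union of lines from the two rulings of $\bP^1\times\bP^1$ deforms to a smooth curve. See Definition \ref{defn:log} for the precise convention.

\begin{thm}\label{thm:log}
Let $(Y,\Delta)$ be a stable pair and $f\colon(X,\Gamma)\to Y$ a stable family of pairs. For every stable deformation $(X_A,\Gamma_A+\Lambda_A)$ of $(X,\Gamma+f^*\Delta)$ there is a unique deformation $f_A\colon X_A\to Y_A$ of $f$, and a unique extension $\Delta_A$ of $\Delta$ with $\Lambda_A=f_A^*\Delta_A$. Both $(X_A,\Gamma_A)\to Y_A$ and $(Y_A,\Delta_A)\to\Spec A$ are stable families.
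\end{thm}

When fibered varieties degenerate, the base can acquire an orbifold structure \cite{AV00,AV02}. A \emph{twisted fibration} is a stable family $\sX\to\sY$ over a stable orbifold whose only stacky points of codimension one are balanced nodes (Definition \ref{defn:twisted}).

\begin{thm}\label{thm:twisted}
Let $f\colon\sX\to\sY$ be a twisted fibration and $X$ the coarse moduli space of $\sX$. Assume that the following points of $\sX$ have trivial stabilizer:
\begin{enumerate}
\item[(T1)] the generic points of all fibers, and
\item[(T2)] the nodes of the fibers over the nodes of $\sY$.
\end{enumerate}
Then passing to the coarse moduli space of the total space is an equivalence from stable deformations of $f$ to stable deformations of $X$.
\end{thm}

Both conditions hold if the fibers over the stacky points are normal and the stabilizers act faithfully on them. For fibered surfaces, Theorem \ref{thm:twisted} says that the map $\ol F$ from the Abramovich--Vistoli space to $\ofM_h$ is \'etale at the points in question.

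One would like to drop all the hypotheses. Every fibration between stable varieties would then deform, and twisted fibrations would form an open subset of $\ofM_h$, as products do \cite{BHPS}. Both statements are false.

\begin{thm}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item For each of \textup{(F1)}, \textup{(F2)} and \textup{(F3)} there is a fibration $f\colon X\to Y$ of Gorenstein stable varieties which satisfies the other two conditions, and which does not extend to some first order deformation of $X$.
\item Theorem \ref{thm:twisted} fails without \textup{(T2)}.
\item Consider the stable surfaces with $K^2=64$ and $\chi(\sO)=8$ that are stable families of curves of genus $5$ over a stable curve of genus $3$. The closure of this locus in $\ofM_h$ is not open. Neither is the image of the corresponding Abramovich--Vistoli space.
\end{enumerate}
\end{thm}

The positive results all rest on the following theorem. Call a derivation $\delta\colon\sO_Y\to\sE$ \emph{logarithmic along $\Delta$} if $\delta(u)\in u\sE$ for a uniformizer $u$ at each generic point of $\Supp\Delta$.

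\begin{thm}\label{thm:vanishing}
Let $(Y,\Delta)$ be a stable orbifold pair and $f\colon X\to Y$ a fibration satisfying \textup{(F1)--(F3)}. Put $\sE=R^1f_*\sO_X$.
\begin{enumerate}
\item Every associated point of $\sE$ is a generic point of $Y$.
\item Every $k$-derivation $\sO_Y\to\sE$ that is logarithmic along $\Delta$ is zero.
\end{enumerate}
\end{thm}

Apart from \cite{Pat}, the closest earlier result is Koll\'ar's \cite[Theorem 33]{KolCY}. It allows arbitrary fibers when $X$ has rational singularities and $Y$ is not uniruled, and it does not need $K_Y$ to be ample. It does not cover uniruled stable bases, or total spaces with non-rational singularities. For smooth $X$, Catanese \cite{Cat91,Cat00} treated fibrations over curves and over varieties of Albanese general type by topological methods. Smooth total spaces with torsion canonical class are studied in \cite{CY}.

At the boundary, Rollenske \cite{Rol} and Liu \cite{Liu} found connected components of $\ofM_h$ consisting of limits of certain Kodaira fibrations and of certain surfaces isogenous to a product. The surface behind points (2) and (3) of Theorem \ref{thm:sharp} is also a limit of surfaces isogenous to a product. It has the degenerate cusps of type $(U_{2c})$ that Liu's deformation theorem excludes.

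Our positive results concern small deformations of morphisms. We do not claim that the forgetful maps are proper, and we do not treat fibrations that are only rational maps.

\subsection{Idea of the proof and organization}

The obstruction to deforming $f$ is a derivation $\sO_Y\to R^1f_*\sO_X$. This goes back to Horikawa \cite{Hor}; see also \cite[Proposition 3.10]{BHPS}. As in \cite{Pat} and \cite{KolCY}, we play the positivity of $\Omega_Y$ against the negativity of $R^1f_*\sO_X$. For stable fibers the latter sheaf is an anti-nef vector bundle, but in our setting it need not be locally free. We show instead that it has no torsion, which is where (F1)--(F3) enter. The derivation can then be tested on one general curve. On this curve, negativity requires only that the generic fiber is demi-normal, and positivity follows from the semistability theorem of Guenancia and Taji \cite{GT}.

Section \ref{sec:definitions} contains the definitions. Section \ref{sec:deformation} reduces the deformation statements to Theorem \ref{thm:vanishing}, which is proved in Section \ref{sec:vanishing}. The positive results are assembled in Section \ref{sec:proof}, and Theorem \ref{thm:sharp} is proved in Section \ref{sec:examples}.

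\subsection{Notation}

Schemes are separated and of finite type over $k$, or are obtained from such by localization or strict henselization. \emph{Demi-normal} means equidimensional, $S_2$ and at worst nodal in codimension one. An open subset is \emph{big} if it contains all points of codimension at most one. Points are not assumed to be closed.

An \emph{orbifold} is a separated Deligne--Mumford stack of finite type with trivial generic stabilizers. Local notions are defined on \'etale charts, and projective morphisms are representable. A deformation of an orbifold is the same as a flat deformation of its structure sheaf on the \'etale site.

The letter $A$ denotes an Artinian local $k$-algebra with maximal ideal $\fm$ and residue field $k$. If $X_A$ is a deformation of $X$ and $U\subseteq X$ is open, then $U_A\subseteq X_A$ is the corresponding open subset. We often use the following formula. If $\sF$ is a coherent sheaf on $X$ that is flat over $Y$, $\mathcal G$ is a coherent sheaf on $Y$ and $y=f(x)$, then
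\begin{equation}\label{eq:depth}
\depth(\sF\otimes f^*\mathcal G)_x=\depth\mathcal G_y+\depth(\sF|_{X_y})_x .
\end{equation}

\section{The moduli spaces and their forgetful maps}\label{sec:definitions}

A \emph{stable pair} $(Y,\Delta)$ is a connected projective semi-log canonical (slc) pair with $\Delta\ge0$ and $K_Y+\Delta$ ample. For a \emph{stable orbifold pair}, $Y$ may be a proper orbifold with projective coarse moduli space. We fix an integer $N>0$ that clears the denominators of all boundaries under discussion. If there are no boundaries, we take $N=1$.

\begin{defn}\label{defn:family}
Let $X\to S$ be flat and projective. A \emph{relative Mumford divisor} is a relative effective Cartier divisor on an open subset of $X$ that is big in every fiber. It is \emph{Cartier at $x$} if it extends to a relative Cartier divisor near $x$.

We call $(X,\Gamma)\to S$ a \emph{stable family} if $N\Gamma$ is a relative Mumford divisor, the geometric fibers are stable pairs, and \emph{Koll\'ar's condition} holds: for every multiple $m$ of $N$, the sheaf $\omega_{X/S}^{[m]}(m\Gamma)$ is flat over $S$ with $S_2$ fibers. This sheaf is the pushforward of $\omega_{X/S}^{m}(m\Gamma)$ from the open set where $X\to S$ is Gorenstein and $N\Gamma$ is Cartier. For families of stable orbifolds the local conditions are imposed on charts.
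\end{defn}

Koll\'ar's condition in this form is equivalent to flatness together with compatibility with base change \cite[Proposition 3.6 and Corollary 3.8]{HK}. So for $\Gamma=0$ we recover the stable families of \cite{Pat}.

\begin{defn}\label{defn:log}
Let $(Y,\Delta)$ be a stable pair and $f\colon(X,\Gamma)\to Y$ a stable family. A \emph{stable deformation} of $(X,\Gamma+f^*\Delta)$ consists of a deformation $X_A$ and of relative Mumford divisors $N\Gamma_A$ and $N\Lambda_A$ over $A$ that extend $N\Gamma$ and $Nf^*\Delta$. We require that $(X_A,\Gamma_A+\Lambda_A)\to\Spec A$ is a stable family, and that $N\Lambda_A$ is Cartier at the smooth points of $X$.
\end{defn}

The last requirement holds for every K-flat divisor \cite[Section 7.1]{KolBook}. It is the only consequence of K-flatness that we need, so we do not impose K-flatness itself.

\begin{defn}
An object of $\Fib_h$ over $S$ is a diagram $X\to Y\to S$ such that $X\to S$ is a stable family with Hilbert function $h$, $Y\to S$ is a stable family, and $X\to Y$ is flat with geometrically reduced and geometrically connected fibers. The functor $F\colon\Fib_h\to\ofM_h$ forgets $Y$.
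\end{defn}

The conditions on $X\to Y$ are open on $S$. Hence $\Fib_h$ is an open substack of the Hom-stack between the two universal families over $\coprod_{h'}\ofM_h\times\ofM_{h'}$. In particular it is a Deligne--Mumford stack locally of finite type.

\begin{defn}\label{defn:twisted}
A \emph{twisted fibration} is a stable family $f\colon\sX\to\sY$ over a stable orbifold with the following property. At each point of codimension one with non-trivial stabilizer, $\sY$ is \'etale locally $[\{uv=0\}/\mu_n]\times\bA^{\dim\sY-1}$, where $\mu_n$ acts with weights $(1,-1)$. A deformation $\sX_A\to\sY_A\to\Spec A$ of $f$ is \emph{stable} if both arrows are stable families.
\end{defn}

By \cite[Section 2]{Pat}, a composition of stable families $X\xrightarrow{f}Y\to S$ is a stable family, and
\begin{equation}\label{eq:product}
\omega_{X/S}^{[m]}\cong\omega_{X/Y}^{[m]}\otimes f^*\omega_{Y/S}^{[m]} .
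\end{equation}
The same holds for orbifolds. Indeed, the statements involved are \'etale local, except for the nefness of $\omega_{X/Y}$, which is tested on curves.

Let $\mathfrak K(g_1,g_2,d)$ be the proper stack of balanced twisted stable maps of genus $g_1$ and degree $d$, without markings, to the stack of stable curves of genus $g_2$ \cite{AV02}. Its points with stable coarse source curve are twisted fibrations. On this open substack, taking the coarse moduli space of the total space defines the morphism $\ol F$ to the moduli stack of stable surfaces; see \cite{AV00} and \cite[Section 1]{Pat}. For $d=0$ the open substack is all of $\mathfrak K(g_1,g_2,0)$.

\section{Deformation theory of fibrations}\label{sec:deformation}

\subsection{Auxiliary statements}

Let $X_A$ be a deformation of a scheme $X$, let $j\colon U\to X$ be an open embedding, and let $\sF$ be a coherent sheaf on $X$ with $\sF=j_*(\sF|_U)$. Let $\sF_A$ be an $A$-flat coherent sheaf on $U_A$ with reduction $\sF|_U$. We say that $\sF_A$ \emph{extends flatly at $x\in X$} if $j_*\sF_A\to\sF$ is surjective at $x$. This is an open condition, since the cokernel is coherent. The next lemma is standard; compare \cite[Proposition 3.9]{BHPS}.

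\begin{lem}\label{lem:extend}\leavevmode
\begin{enumerate}
\item Where $\sF_A$ extends flatly, $j_*\sF_A$ is coherent and $A$-flat, with reduction $\sF$.
\item If $x$ is a generic point of the set where $\sF_A$ does not extend flatly, then $\depth\sF_x\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a finite $A$-module $M$ consider $\phi_M\colon j_*\sF_A\otimes_AM\to j_*(\sF_A\otimes_AM)$. The target is left exact in $M$, and $\phi_k$ is surjective. By induction on the length of $M$, every $\phi_M$ is surjective. So the target is an exact functor of $M$. Using a presentation of $M$ we see that $\phi_M$ is an isomorphism, and the claim follows.

(2) Let $P$ be the punctured spectrum of $\sO_{X,x}$. By (1), $j_*\sF_A\to\sF$ is surjective on $P$, and its kernel there is an iterated extension of copies of $\sF$. If $\depth\sF_x\ge3$, then $H^1(P,\sF)=H^2_x(\sF)=0$. So $H^0(P,j_*\sF_A)\to H^0(P,\sF)$ is surjective. As $x\notin U$, these two modules are the stalks at $x$, which is a contradiction.
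\end{proof}

In particular, Koll\'ar's condition over $A$ says exactly that the line bundles $\omega^m_{X_A/A}(m\Gamma_A)$ extend flatly everywhere.

\begin{lem}\label{lem:root}
Let $X$ be a local $S_2$ scheme, $U\subseteq X$ a big open subset and $X_A$ a deformation. Then the kernel of $\Pic(U_A)\to\Pic(U)$ is torsion free.
\end{lem}

\begin{proof}
Units on $U$ extend to $X$, so they lift to $X_A$. Hence the kernel is $H^1(U,1+\fm\sO_{U_A})$. The logarithm identifies it with the $k$-vector space $H^1(U,\fm\sO_{U_A})$.
\end{proof}

\subsection{Deforming the morphism}

\begin{prop}\label{prop:morphism}
Let $(Y,\Delta)$ be a stable orbifold pair, and let $f\colon X\to Y$ be a fibration for which both conclusions of Theorem \ref{thm:vanishing} hold. Let $X_A$ be a deformation of $X$. Suppose that over a neighborhood of the generic points of $\Supp\Delta$ we are given a relative effective Cartier divisor $N\Lambda_A$ on $X_A$ that extends $Nf^*\Delta$.

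Then $\sO_{Y_A}:=f_*\sO_{X_A}$ defines a deformation $f_A\colon X_A\to Y_A$ of $f$, and this is the only one with source $X_A$. Moreover, $N\Lambda_A=f_A^*(N\Delta_A)$ for a unique relative Cartier divisor $N\Delta_A$ defined near the generic points of $\Supp\Delta$.
\end{prop}

\begin{proof}
We use induction on the length of $A$. Choose $0\ne t\in\fm$ with $t\fm=0$, and put $A'=A/(t)$. Pushing forward the exact sequence
\begin{equation}\label{eq:small}
0\to\sO_X\xrightarrow{\ t\ }\sO_{X_A}\to\sO_{X_{A'}}\to0
\end{equation}
gives an exact sequence
\[
0\to\sO_Y\xrightarrow{\ t\ }f_*\sO_{X_A}\to\sO_{Y_{A'}}\xrightarrow{\ \delta\ }\sE .
\]
If $a_i$ are local lifts to $X_A$ of a section $a$ of $\sO_{Y_{A'}}$, then $\delta(a)$ is the class of the cocycle $(a_i-a_j)/t$. This formula shows that $\delta$ is an $A$-linear derivation. Since $\fm\sE=0$, it factors through a $k$-derivation $\sO_Y\to\sE$, which we also call $\delta$.

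\emph{We claim that $\delta$ is logarithmic along $\Delta$.} Work at a generic point of $\Supp\Delta$, with uniformizer $u$. Let $b'$ be an equation of $N\Delta_{A'}$, and $b\in\sO_Y$ its reduction. If $\mathcal I_A$ is the ideal of $N\Lambda_A$, then
\[
0\to b\sO_X\xrightarrow{\ t\ }\mathcal I_A\to\mathcal I_{A'}\to0
\]
is a subsequence of \eqref{eq:small}. The obstruction to lifting $b'$ to a section of $f_*\mathcal I_A$ is an element $c$ of $R^1f_*(b\sO_X)\cong\sE$. Comparing the two sequences gives $\delta(b)=bc$. Now $b$ is a unit times $u^e$ with $e>0$, and $\sE$ has no $u$-torsion. So the Leibniz rule gives $\delta(u)\in u\sE$, as claimed.

It follows that $\delta=0$. Thus $f_*\sO_{X_A}$ surjects onto $\sO_{Y_{A'}}$, with kernel $t\cdot f_*\sO_{X_A}\cong\sO_Y$. By the local criterion of flatness it is a flat deformation of $\sO_Y$. Also $bc=0$ gives $c=0$. So $b'$ lifts to a section of $f_*\mathcal I_A$, which generates $\mathcal I_A$ by Nakayama's lemma. It defines $N\Delta_A$. This divisor is unique because its ideal must be $f_*\mathcal I_A$.

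Finally, let $X_A\to Y'_A$ be any deformation of $f$. Then $\sO_{Y'_A}\to f_*\sO_{X_A}$ is a map of flat $A$-modules which is an isomorphism modulo $\fm$. Hence it is an isomorphism.
\end{proof}

\subsection{Koll\'ar's condition}

\begin{lem}\label{lem:cartier}
In the situation of Definition \ref{defn:log}, $N\Lambda_A$ is Cartier along the fiber over each generic point $y$ of $\Supp\Delta$.
\end{lem}

\begin{proof}
The scheme $Y$ is regular at $y$, so $\sF=\sO_X(Nf^*\Delta)$ is invertible near $X_y$. By Lemma \ref{lem:extend}(1) it suffices to show that $\sO(N\Lambda_A)$ extends flatly over $\Spec\sO_{Y,y}$. This is clear off $X_y$. By Lemma \ref{lem:extend}(2) and \eqref{eq:depth}, only the points $x$ of codimension at most one in $X_y$ have to be checked.

If $X_y$ is smooth at $x$, then so is $X$, and the claim is part of Definition \ref{defn:log}. Otherwise $x$ is a node of $X_y$. Then $X$ is Gorenstein at $x$ and $x\notin\Supp\Gamma$. So the claim is Koll\'ar's condition for $m=N$.
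\end{proof}

\begin{prop}\label{prop:stable}
Let $(Y,\Delta)$ be a stable orbifold pair and $f\colon X\to Y$ a fibration. Suppose that either $\Gamma=\Delta=0$, or $(X,\Gamma)\to Y$ is a stable family. Let $f_A\colon X_A\to Y_A$ be a deformation of $f$. Let $N\Gamma_A$ and $N\Delta_A$ be relative Mumford divisors over $A$ extending $N\Gamma$ and $N\Delta$, such that $(X_A,\Gamma_A+f_A^*\Delta_A)\to\Spec A$ is a stable family.
\begin{enumerate}
\item If every fiber of $f$ has a point outside $\Supp\Gamma$ where $f$ is smooth, then $(Y_A,\Delta_A)\to\Spec A$ is a stable family.
\item If $(X,\Gamma)\to Y$ is a stable family, then so is $(X_A,\Gamma_A)\to Y_A$.
\end{enumerate}
\end{prop}

\begin{proof}
For a multiple $m$ of $N$ put
\[
\sL_{X_A}=\omega^{[m]}_{X_A/A}(m\Gamma_A+mf_A^*\Delta_A),\qquad
\sL_{Y_A}=\omega^{[m]}_{Y_A/A}(m\Delta_A),
\]
and define $\sL_X$ and $\sL_Y$ in the same way.

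(1) Let $y\in Y$, and let $x\in X_y$ be a point as in the statement. By the fiberwise criterion of flatness, $f_A$ is smooth at $x$. Pushforward from an open subset commutes with flat base change. So near $x$ the surjection $\sL_{X_A}\to\sL_X$ is isomorphic to the pullback of $\sL_{Y_A}\to\sL_Y$. By faithful flatness the latter map is surjective at $y$. This is Koll\'ar's condition. For sufficiently divisible $m$, the sheaf $\sL_{Y_A}$ is then an ample line bundle.

(2) Here the hypothesis of (1) holds. The morphism $f_A$ is flat by the fiberwise criterion, and it has the same fibers as $f$. Let $j\colon U\to X$ be the open set where $f$ is Gorenstein and $N\Gamma$ is Cartier. It is big in every fiber.

\emph{Step 1: $N\Gamma_A$ is a relative Cartier divisor over $Y_A$ on $U_A$.} Let $x\in U$, and choose $m>0$ so that $\sL_{X_A}$ and $\sL_{Y_A}$ are invertible. The sheaf $\omega_{X_A/Y_A}$ is invertible at $x$ as well. So on a big open subset of $\Spec\sO_{X_A,x}$ the line bundle $\sO(N\Gamma_A)$ has a trivial power. Its reduction is trivial too. By Lemma \ref{lem:root} it is trivial, so $N\Gamma_A$ is Cartier at $x$. Its equation is not a zero divisor on the fiber of $f$, which proves Step 1.

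\emph{Step 2: Koll\'ar's condition.} Let $m$ be any multiple of $N$. Put $\sF=\omega^{[m]}_{X/Y}(m\Gamma)$, and let $\sF_A$ be the line bundle $\omega^m_{X_A/Y_A}(m\Gamma_A)$ on $U_A$. Over the big open subset of $Y$ where $Y$ is Gorenstein and $N\Delta_A$ is Cartier, we have $j_*\sF_A\cong\sL_{X_A}\otimes f_A^*\sL_{Y_A}^{-1}$. So $\sF_A$ extends flatly there, as well as on $U$.

Any remaining point has codimension at least two in its fiber, and it lies over a point of codimension at least two. By \eqref{eq:depth}, $\sF$ has depth at least four there. Lemma \ref{lem:extend} now shows that $j_*\sF_A$ is $A$-flat with reduction $\sF$. Since $\sF$ is flat over $Y$ with $S_2$ fibers, the fiberwise criterion shows that $j_*\sF_A$ is flat over $Y_A$ with $S_2$ fibers.
\end{proof}

\subsection{Passing to coarse moduli spaces}

\begin{prop}\label{prop:coarse}
In the situation of Theorem \ref{thm:twisted}, $X$ is a stable variety. Taking coarse moduli spaces is an equivalence from stable deformations of $\sX$ to stable deformations of $X$.
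\end{prop}

\begin{proof}
A point of codimension one of $\sX$ lies over a generic point of $\sY$, or is a generic point of a fiber. By (T1), $\sX\to X$ is therefore an isomorphism over a big open set $U$, which we take to be Gorenstein. As $\sX$ is stable, so is $X$. Taking invariants under a finite group is exact, so the coarse moduli space of a stable deformation of $\sX$ is a stable deformation of $X$.

The structure sheaf of a deformation of $\sX$, or of $X$, is the pushforward of its restriction to $U$. So our functor is fully faithful. Let $X_A$ be a stable deformation of $X$, and let $j\colon U\to\sX$ be the embedding. It suffices to show that
\begin{equation}\label{eq:onto}
j_*\omega^m_{U_A/A}\to\omega_{\sX}^{[m]}
\end{equation}
is surjective for every $m$. Indeed, by Lemma \ref{lem:extend}(1) the case $m=0$ then defines a deformation $\sX_A$ with coarse moduli space $X_A$, and the other cases give Koll\'ar's condition.

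\'Etale locally on $X$ we have $\sX=[X'/G]$, with a finite quotient map $q\colon X'\to X$. Over $U$ this map is \'etale, so there it lifts uniquely to a cover $q\colon U'_A\to U_A$. Surjectivity of \eqref{eq:onto} means that $q_*\omega^m_{U'_A/A}$ extends flatly, where $\sF=q_*\omega_{X'}^{[m]}$. At points with trivial stabilizer this holds because $X_A$ is stable.

Let $x$ have non-trivial stabilizer. Then $f(x)$ has positive codimension in $\sY$, and by (T1) the point $x$ has positive codimension in its fiber. By \eqref{eq:depth} and \eqref{eq:product}, $\sF$ has depth at least three at $x$ unless both codimensions are one. By Lemma \ref{lem:extend}(2) we only have to treat this last case. Then $f(x)$ is a balanced node, and $f$ is smooth at $x$ by (T2).

Pass to the strict henselization at $x$. Now $G$ is the stabilizer of $x$. It is cyclic, of order $n$ say. The maximal ideal of $X'$ is generated by $u$, $v$ and a further eigenvector $z$. By (T1), $G$ acts faithfully on the fiber $\{u=v=0\}$, and hence on $z$. The sheaf $\omega_{X'}$ is generated by the wedge product of $du/u$, $dz$ and differentials of invariant functions. So $G$ acts on a generator of $\omega_{X'}$ by a faithful character.

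It follows that $q_*\sO_{U'_A}=\bigoplus_{i=0}^{n-1}M^i$, where the eigensheaf $M$ is a line bundle on $U_A$ with reduction $\omega_U$ and with $M^n$ trivial. Also $\omega_X^{[n]}$ is trivial, so Koll\'ar's condition for $X_A$ makes $\omega^n_{U_A/A}$ trivial. Lemma \ref{lem:root} gives $M\cong\omega_{U_A/A}$. Therefore
\[
q_*\omega^m_{U'_A/A}\cong\bigoplus_{i=0}^{n-1}\omega_{U_A/A}^{m+i},
\]
and this sheaf extends flatly because $X_A$ is stable.
\end{proof}

\section{Torsion, negativity and vanishing}\label{sec:vanishing}

We now prove Theorem \ref{thm:vanishing}, using the following published results.
\begin{enumerate}
\item[(a)] If $g\colon W\to Z$ is a surjective projective morphism of varieties and $W$ is smooth, then each $R^ig_*\omega_W$ is torsion free. In particular it is zero for $i>\dim W-\dim Z$ \cite[Theorem 2.1]{Kol86}.
\item[(b)] If $g\colon W\to T$ is a surjective morphism with connected fibers from a smooth projective surface to a smooth curve, then $g_*\omega_{W/T}$ is nef \cite{Fuj}.
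\item[(c)] If $Z$ has rational singularities and $g\colon W\to Z$ is proper and surjective, then $\sO_Z\to Rg_*\sO_W$ has a left inverse in the derived category \cite{Kov}, \cite[Theorem 2.12]{Bha}.
\item[(d)] If $(Z,\Theta)$ is a projective log canonical pair with $K_Z+\Theta$ nef and big, then its orbifold cotangent sheaf is slope semistable with respect to $K_Z+\Theta$ \cite[Theorem C]{GT}.
\end{enumerate}

\subsection{One-dimensional bases}

The reduction to surfaces in the next proof follows \cite[Section 4]{Pat}.

\begin{lem}\label{lem:curve}
Let $T$ be a smooth connected curve, or the spectrum of the local ring at a regular point of codimension one of a variety. Let $g\colon W\to T$ be projective, with demi-normal generic fiber.
\begin{enumerate}
\item If $W$ is demi-normal, and its generic points and nodes all lie in the generic fiber, then $R^1g_*\sO_W$ is torsion free.
\item If $T$ is a projective curve and $\mathcal A$ is an ample vector bundle on $T$, then every map $\mathcal A\to R^1g_*\sO_W$ is zero at the generic point.
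\end{enumerate}
\end{lem}

\begin{proof}
We write $g$ for all structure maps to $T$.

\emph{Step 1: $W$ is normal, integral and dominates $T$.} If $\wt W\to W$ is a resolution, then $R^1g_*\sO_W\subseteq R^1g_*\sO_{\wt W}$ by the Leray spectral sequence. So we may assume that $W$ is regular. By (a), all $R^ig_*\omega_{W/T}$ are locally free. By duality, so are all $R^ig_*\sO_W$. This proves (1).

For (2), we may replace $T$ by the Stein factorization and $\mathcal A$ by its pullback. We may also assume that $\dim W\ge2$. Let $W'\subseteq W$ be a general complete intersection surface. By Kodaira vanishing on the generic fiber, $R^1g_*\sO_W\to R^1g_*\sO_{W'}$ is injective. The target is dual to the nef bundle $g_*\omega_{W'/T}$ of (b). So it receives no non-zero map from $\mathcal A$.

\emph{Step 2: the general case.} Let $\ol W$ be the normalization of the closure of the generic fiber. Take the points of $\ol W$ over the nodes of the generic fiber, and let $\ol D$ be the normalization of their closure. Exchanging the two branches defines an involution $\tau$ of $\ol D$ over $W$. Regard $\sO_{\ol W}$ and $\sO_{\ol D}$ as sheaves on $W$, and put
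\[
\sK=\ker\bigl(\partial\colon\sO_{\ol W}\to\sO_{\ol D}\bigr),\qquad
\partial(a)=a|_{\ol D}-\tau^*(a|_{\ol D}).
\]
A section of $\sK$ is a regular function on $W$ at every node of the generic fiber. By the $S_2$ property, $\sO_W\to\sK$ is therefore an isomorphism on the generic fiber. In case (1) it is an isomorphism everywhere. So it suffices to prove both statements for $R^1g_*\sK$. There is an exact sequence
\[
0\to\mathcal N\to R^1g_*\sK\to R^1g_*\sO_{\ol W},\qquad
\mathcal N\subseteq\mathcal Q:=\coker\bigl(g_*\sO_{\ol W}\to g_*\sO_{\ol D}\bigr).
\]
By Step 1, it remains to show that $\mathcal Q$ is torsion free, and that $\Hom(\mathcal A,\mathcal Q)=0$ in case (2).

Let $I$ and $J$ be the sets of connected components of the geometric generic fibers of $\ol W$ and $\ol D$. Let $\rho\colon T'\to T$ be the normalization of $T$ in a finite Galois extension over which all these components are defined, and let $G$ be its group. Since $\ol W$ and $\ol D$ are normal,
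\[
g_*\sO_{\ol W}=(k^I\otimes_k\rho_*\sO_{T'})^G,\qquad
g_*\sO_{\ol D}=(k^J\otimes_k\rho_*\sO_{T'})^G .
\]
The map between them is induced by a $G$-equivariant linear map $k^I\to k^J$, namely the difference of the pullbacks along two maps $J\to I$. If $M$ is its cokernel, then $\mathcal Q=(M\otimes_k\rho_*\sO_{T'})^G$. So $\mathcal Q$ embeds into a direct sum of copies of $\rho_*\sO_{T'}$. This sheaf is torsion free, and $\Hom(\mathcal A,\rho_*\sO_{T'})=\Hom(\rho^*\mathcal A,\sO_{T'})=0$.
\end{proof}

\begin{lem}\label{lem:node}
Let $f\colon X\to Y$ be a fibration of schemes which is flat over a node $y$. Then over $\sO_{Y,y}$, and after any base change, $Rf_*\sO_X$ is represented by a complex
\[
P^0\xrightarrow{\ 0\ }P^1\to P^2\to\cdots
\]
of finite free modules. In particular $(R^1f_*\sO_X)_y=\ker(P^1\to P^2)$.
\end{lem}

\begin{proof}
We first show that $X_y$ is reduced. It is $S_1$ by \eqref{eq:depth}. Let $x$ be one of its generic points. Then $x$ has codimension one in $X$. It is a node, because regularity descends along flat local maps. On completed strict henselizations we obtain a flat local map
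\[
K[[u,v]]/(uv)\to R=L[[a,b]]/(ab).
\]
The images of $u$ and $v$ are non-zero and have product zero. So we may assume that $u\in(a)$ and $v\in(b)$. By flatness, $vR=\Ann_R(u)=(b)$, and likewise $uR=(a)$. Hence $X_y$ is reduced at $x$.

The fiber $X_y$ is also geometrically connected, so $H^0(X_y,\sO_{X_y})=k(y)$. Let $P^\bullet$ be the minimal complex of free modules that computes $Rf_*\sO_X$ universally. Then $P^0$ has rank one. The section $1$ is a cocycle that generates $P^0$, so the first differential is zero.
\end{proof}

\subsection{Absence of torsion}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}(1)]
The statement is \'etale local, so we may assume that $Y$ is a scheme. Let $y$ be a point of codimension $c\ge1$, and replace $Y$ by $\Spec\sO_{Y,y}$. We have to show that $H^0_y(\sE)=0$. If $y$ is a node, this follows from (F1) and Lemma \ref{lem:node}. If $y$ is a regular point of codimension one, it follows from (F2) and Lemma \ref{lem:curve}(1).

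Let $c\ge2$, and let $r$ be the dimension of the generic fibers. It suffices to prove that
\begin{equation}\label{eq:two}
\sO_Y\to Rf_*\sO_X\text{ has a left inverse}\qquad\text{and}\qquad H^1_{X_y}(X,\sO_X)=0 .
\end{equation}
Indeed, then $\tau_{\ge1}Rf_*\sO_X$ is a direct summand of $Rf_*\sO_X$. So $H^0_y(\sE)=H^1_y(\tau_{\ge1}Rf_*\sO_X)$ is a direct summand of $H^1_{X_y}(X,\sO_X)$. By (F3) there are two cases.

\emph{Case 1: $\dim X_y=r$.} Then $X_y$ has codimension at least two in $X$, and the vanishing in \eqref{eq:two} holds because $X$ is $S_2$.

A general linear projection gives a finite surjective morphism $q\colon X\to\bP^r_Y$, which maps generic points to generic points. So $q$ is flat over the regular points of codimension at most one. The other points of codimension one of $\bP^r_Y$ are the generic points of the fibers over the nodes of $Y$. There $q$ is flat by (F1) and the fiberwise criterion.

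Thus $q_*\sO_X$ is locally free on a big open set. On that set, the trace divided by the rank is a left inverse of $\sO_{\bP^r_Y}\to q_*\sO_X$. It extends to all of $\bP^r_Y$, since this scheme is $S_2$. Pushing forward to $Y$ gives the required left inverse.

\emph{Case 2: $Y$ has rational singularities.} The left inverse exists by (c). Let $\ol X$ be the normalization of $X$, let $\wt X\to\ol X$ be a resolution, and let $\wt f\colon\wt X\to Y$ be the induced map. Since $X$ is $S_2$, the associated points of $\sO_{\ol X}/\sO_X$ are the nodes of $X$. By (F2), none of them lies in $X_y$. This gives the first of the inclusions
\[
H^1_{X_y}(X,\sO_X)\subseteq H^1_{\ol X_y}(\ol X,\sO_{\ol X})\subseteq H^1_{\wt X_y}(\wt X,\sO_{\wt X}),
\]
and the Leray spectral sequence gives the second. By Grothendieck duality and local duality, the last module is the Matlis dual of $(R^{c+r-1}\wt f_*\omega_{\wt X})_y$. Every component of $\wt X$ dominates $Y$, and $c+r-1>r$. So this module is zero by (a).
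\end{proof}

\subsection{Vanishing of derivations}

Let $(Y,\Delta)$ be a stable orbifold pair of dimension $p>0$, and let $\ol Y$ be a connected component of its normalization. Let $\ol\Delta$ be the sum of the conductor and the pullback of $\Delta$ on $\ol Y$, and put $E=\Supp\ol\Delta$.

\begin{lem}\label{lem:ample}
Let $V\subseteq\ol Y$ be a big open substack on which $\ol Y$ and $E$ are smooth, and let $U\subseteq V$ be a dense open substack. There is a smooth connected projective curve $T$ and a morphism $\iota\colon T\to V$ such that the image meets $U$ and $\iota^*\Omega_{\ol Y}(\log E)$ is ample.
\end{lem}

\begin{proof}
Let $\pi\colon\ol Y\to Z$ be the coarse moduli map, and write $K_{\ol Y}+\ol\Delta=\pi^*(K_Z+\Theta)$. If a prime divisor has coefficient $a$ in $\ol\Delta$ and generic stabilizer of order $n$, then its image has coefficient $\theta=1-(1-a)/n$ in $\Theta$. The pair $(Z,\Theta)$ is log canonical \cite[Proposition 5.20]{KM}, and $H=K_Z+\Theta$ is ample.

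Choose a finite Galois cover $\gamma\colon Z'\to Z$ adapted to $\Theta$, as in \cite[Section 2]{GT}. The orbifold cotangent sheaf is a reflexive sheaf $\Omega'$ on $Z'$ with first Chern class $\gamma^*H$. Over a general point of a component $\{z_1=0\}$ of $\Theta$, it is generated by
\[
z_1^{-\theta}dz_1,\ dz_2,\ \dots,\ dz_p .
\]
At the other points of codimension one it equals $\gamma^*\Omega_Z$. By (d) it is semistable with respect to $\gamma^*H$. Here it does not matter whether one tests all subsheaves or only the Galois invariant ones, since the maximal destabilizing subsheaf is invariant.

By \cite{Fle}, the restriction of $\Omega'$ to a general complete intersection curve of large degree is semistable. If $p=1$, we take the curve to be $Z'$. The restriction has positive degree, so it is ample \cite{Har}. The image of the curve in $Z$ meets $\pi(U)$, and it avoids any given closed subset of codimension two. After a finite cover, which preserves ampleness, the curve lifts to a morphism $\iota\colon T\to V$.

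On a chart of $\ol Y$ we have $z_1=y_1^n$, so $z_1^{-\theta}dz_1=n\,y_1^{-a}dy_1$. Here $0\le a\le1$, and $a>0$ only for components of $E$. So the pullback of $\Omega'$ to $T$ is a subsheaf of full rank of $\iota^*\Omega_{\ol Y}(\log E)$. Hence the latter is ample too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}(2)]
Let $\delta$ be a derivation that is logarithmic along $\Delta$. We may assume that $p>0$. By point (1) of the theorem, it suffices to show that $\delta$ is zero at the generic point of each $\ol Y$.

Let $\ol f\colon X\times_Y\ol Y\to\ol Y$ be the base change of $f$, and put $\ol\sE=R^1\ol f_*\sO_{X\times_Y\ol Y}$. At the generic point, $\delta$ defines a linear map
\[
\ol\delta\colon\Omega_{\ol Y}(\log E)\to\ol\sE .
\]
\emph{We claim that $\ol\sE$ is locally free and $\ol\delta$ is regular on a big open substack.} Over a regular point of codimension one of $Y$, this follows from point (1) and the logarithmic condition.

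Over a node, choose \'etale coordinates $u,v,z_2,\dots,z_p$ with $uv=0$, and consider the branch $v=0$. Let $P^\bullet$ be the complex of Lemma \ref{lem:node}, and $\ol P^\bullet$ its restriction to this branch. Then $\ol\sE=\ker(\ol P^1\to\ol P^2)$ is free and saturated in $\ol P^1$. In the free module $P^1$ we have
\[
v\,\delta(u)+u\,\delta(v)=0 .
\]
Since $(u)\cap(v)=0$, this gives $v\,\delta(u)=0$, so $\delta(u)\in uP^1$. Hence $\ol\delta(du/u)$ lies in $\ol P^1$, and therefore in $\ol\sE$. The elements $\ol\delta(dz_i)$ are the images of $\delta(z_i)$, so they lie in $\ol\sE$ as well. This proves the claim.

Suppose that $\ol\delta\ne0$. Choose $V$ as in Lemma \ref{lem:ample} so that the claim holds on $V$. Choose a dense open subscheme $U\subseteq V$ over which $\ol f$ is flat with geometrically demi-normal fibers, all $R^i\ol f_*\sO$ are locally free, and $\ol\delta$ vanishes nowhere. Let $\iota\colon T\to V$ be given by Lemma \ref{lem:ample}, and let $g\colon W=X\times_YT\to T$ be the induced family. By cohomology and base change, the composition
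\[
\iota^*\Omega_{\ol Y}(\log E)\to\iota^*\ol\sE\to R^1g_*\sO_W
\]
is non-zero at the generic point of $T$. Its source is ample, which contradicts Lemma \ref{lem:curve}(2).
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:klt}]
Point (1) follows from Theorem \ref{thm:vanishing} and Proposition \ref{prop:morphism}, with $\Delta=0$. Point (2) is Proposition \ref{prop:stable} with $\Gamma=\Delta=0$. All three results allow $Y$ to be an orbifold, so the theorem holds for orbifolds too. The corollary follows because klt singularities are rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:etale}]
Let $f\colon X\to Y$ be a $k$-point of $\Fib_h$. It is a fibration, and it satisfies (F1) and (F3) because it is flat. A point of codimension one of $X$ maps to a point of codimension at most one. If it maps to a regular point of codimension one, then it is a generic point of a reduced fiber, and so it is regular. This proves (F2). Also, every fiber is reduced, so it contains a smooth point of $f$.

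By Theorem \ref{thm:main}, every stable deformation of $X$ comes from a unique deformation $f_A$, and $Y_A$ is stable. The morphism $f_A$ is flat by the fiberwise criterion, so it is an object of $\Fib_h$. Thus $F$ induces an equivalence of deformation groupoids at every $k$-point. Both stacks are Deligne--Mumford and locally of finite type, so $F$ is \'etale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
The scheme $X$ is demi-normal, since $f$ is flat and both $Y$ and the fibers are demi-normal. As in the previous proof, $f$ satisfies (F1)--(F3). By Lemma \ref{lem:cartier} and Theorem \ref{thm:vanishing}, Proposition \ref{prop:morphism} applies and gives $f_A$ and $\Delta_A$. The two families are stable by Proposition \ref{prop:stable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
Again $f$ satisfies (F1)--(F3). A composition of stable families is stable. So by Theorem \ref{thm:main} for orbifolds, stable deformations of $f$ are equivalent to stable deformations of $\sX$. By Proposition \ref{prop:coarse}, these are equivalent to stable deformations of $X$.
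\end{proof}

\begin{rem}
The proofs of Theorem \ref{thm:vanishing} and Proposition \ref{prop:morphism} apply unchanged to a fibration that is given only over a big open subset of $Y$. So if $X$ is normal and $Y$ is stable, then every fibration $X\to Y$ deforms along with $X$ over the locus where $Y$ has rational singularities.
\end{rem}

\begin{rem}
Multiple fibers can supply the positivity of the base. Let $f\colon X\to Y$ be a fibration with $X$ normal and $Y$ smooth and projective. Suppose that $\sum E_i$ is a simple normal crossing divisor with $f^*E_i=m_iD_i$ for Cartier divisors $D_i$, and that $K_Y+\sum(1-1/m_i)E_i$ is ample. Then $f$ factors through a fibration onto the root stack, which is a smooth stable orbifold. Applying Theorem \ref{thm:main} and taking coarse moduli spaces, we see that $f$ deforms along with $X$.
\end{rem}

\section{Examples}\label{sec:examples}

This section proves Theorem \ref{thm:sharp}. Throughout, $A=k[t]/(t^2)$. The surfaces $X$ below are Gorenstein, so all their infinitesimal deformations satisfy Koll\'ar's condition.

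\subsection{A twisted fibration that does not deform}

\emph{Step 1: the surface.} Let $E$ be an elliptic curve. Glue two copies $E_1$ and $E_2$ of $E$ along the four $2$-torsion points. This gives a stable curve $C$ of genus $5$. Let $\sigma$ be the involution that acts as $-1$ on both copies, and put
\[
X=(C\times C)/(\sigma,\sigma),\qquad Y=C/\sigma .
\]
Let $f\colon X\to Y$ be induced by the first projection.

The curve $Y$ consists of two copies of $\bP^1$ meeting in four nodes, so it is stable of genus $3$. The involution $(\sigma,\sigma)$ has sixteen fixed points, and it acts trivially on the fiber of $\omega_{C\times C}$ at each of them. So $X$ is a Gorenstein stable surface. The fibration $f$ satisfies (F2) and (F3). It is the coarse moduli space of the twisted fibration
\[
[(C\times C)/(\sigma,\sigma)]\to[C/\sigma],
\]
which satisfies (T1).

The cover $C\to Y$ is a limit of \'etale double covers of smooth curves \cite{Bea}. So $X$ is a limit of smooth fiber bundles with fibers of genus $5$ over curves of genus $3$. These surfaces have $K^2=64$ and $\chi(\sO)=8$.

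\emph{Step 2: the deformation.} The component $S=(E_1\times E_1)/(\sigma,\sigma)$ of $X$ is a Kummer surface. It is the double cover of $\bP^1\times\bP^1=\{Q=0\}\subseteq\bP^3$ branched along four lines of each ruling. Let $\Phi$ be a quartic form that cuts out these eight lines on the quadric. Then
\[
S=\{Q=0,\ w^2=\Phi\}\subseteq\bP(1,1,1,1,2).
\]
After adding a general multiple of $Q$ to $\Phi$, we may assume that $d\Phi\ne0$ at every point of the eight lines.

Let $X'$ be the union of the other three components of $X$. In $C\times C$, the component $E_1\times E_1$ meets the union of the others in the reduced curve $(E[2]\times E)\cup(E\times E[2])$. Taking invariants is exact, so the scheme-theoretic intersection $S\cap X'$ is the reduced curve $R=\{w=0\}\subseteq S$. Thus $X$ is obtained by gluing $S$ and $X'$ along $R$.

Now consider the flat family of complete intersections
\[
S_t=\{Q=tw,\ w^2=\Phi\}\subseteq\bP(1,1,1,1,2),\qquad t\in\bA^1 .
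\]
Its subscheme $\{w=0\}$ is the constant family $R\times\bA^1$. Glue $X'\times\bA^1$ to it along this subscheme. The structure sheaf of the result is the kernel of a surjection of flat sheaves. So we obtain a flat proper family with fibers $X_t=S_t\cup_RX'$, and $X_0=X$. Since $X$ is Gorenstein and stable, this is a stable family near $t=0$, by inversion of adjunction and the openness of ampleness.

\emph{Step 3: $f$ does not extend to $X_A$.} Suppose that it does, and restrict $f_A$ to $S_A\subseteq X_A$. The map $S_A\to Y_A$ is smooth over a general point of $f(S)$. Lift this point to an $A$-point of $Y_A$. The fiber over it is a flat deformation $E_A\subseteq S_A$ of an elliptic curve $E\subseteq S$, which is a double cover of a line on the quadric.

Choose coordinates so that this line is $\{z_2=z_3=0\}$. The line bundle $\sO(1)$ has degree two on $E$. So $H^0(E_A,\sO(1))$ is free over $A$ with basis $z_0,z_1$. Hence on $E_A$ each of $z_2$ and $z_3$ equals $t$ times a linear form in $z_0,z_1$. Since $Q\in(z_2,z_3)$, we get $Q|_{E_A}=t\,q(z_0,z_1)$ for a quadratic form $q$.

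The equation $Q=tw$ and flatness now give $w|_E=q(z_0,z_1)$. This is impossible, because $w|_E$ is non-zero and changes sign under the covering involution. So (F1) cannot be omitted from Theorem \ref{thm:main}. A deformation of the twisted fibration would induce a deformation of $f$ on coarse moduli spaces. So point (2) of Theorem \ref{thm:sharp} follows as well.

\emph{Step 4: the general $X_t$ is not a limit of the fibered surfaces in point (3).} For $t\ne0$, $S_t$ is the quartic $\{Q^2=t^2\Phi\}\subseteq\bP^3$. It is smooth along the base locus of this pencil, because $d\Phi\ne0$ there. By Bertini's theorem, $S_t$ is a smooth K3 surface for general $t$.

Let $X''\to Y''$ be a fibered surface as in point (3). Then
\[
K_{X''/Y''}^2=64-8(3-1)(5-1)=0 .
\]
The class $\kappa_1$ is ample on the moduli space of stable curves, so the moduli map has degree zero. Hence the closure of the locus in point (3) lies in the closed set $\ol F(\mathfrak K(3,5,0))$. By Step 1, both sets contain $X$. It remains to show that $X_t\notin\ol F(\mathfrak K(3,5,0))$ for general $t$.

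A twisted stable map of degree zero factors through the classifying stack of $G=\Aut(C_2)$, for some stable curve $C_2$. So the associated surface is $(C_1\times C_2)/G$, where $C_1$ is a possibly disconnected nodal curve and $G$ acts diagonally. The normalization of each of its components has the form $(D_1\times D_2)/H$. Here the $D_i$ are smooth connected curves, and $H\subseteq\Aut(D_1)\times\Aut(D_2)$ is finite.

After dividing each $D_i$ by $H\cap\Aut(D_i)$, we may assume that $H$ acts faithfully on both factors. Then its non-trivial elements have only isolated fixed points. So the quotient is smooth only if the action is free. A K3 surface is simply connected and is not a product of curves, so it is not of this form. But $S_t$ is a component of $X_t$. This proves point (3).

\subsection{A double curve inside a fiber}

Let $Y$ be a smooth projective curve of genus at least two, and fix $y\in Y$. For $s\in Y$, let $\ol W_s$ be the blow-up of $Y\times\bP^1$ at $(y,0)$ and $(s,\infty)$. For $s$ in a neighborhood of $y$, the two exceptional curves form trivial $\bP^1$-bundles. Identifying them gives a flat family of normal crossing surfaces $W_s$. It is projective near $s=y$, since an ample line bundle of degree one on both exceptional curves descends.

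Let $L$ be a sufficiently ample line bundle on this family, and let $X_s\to W_s$ be the double cover branched along a general member of $|2L|$. Then $X=X_y$ is an irreducible normal crossing surface with ample canonical class. For $s=y$ both exceptional curves lie over $y$, so there is a flat morphism $f\colon X\to Y$. The pushforward of $\sO_X$ to $W_y$ is $\sO_{W_y}\oplus L^{-1}$, so $f_*\sO_X=\sO_Y$. Conditions (F1) and (F3) hold because $Y$ is smooth.

Let $u$ be a local coordinate at $y$, and take $t=u(s)$ as the parameter. Suppose that $f$ extends to $X_A$. Then $u$ lifts to a function on $X_A$ near the fiber over $y$. Averaging over the covering involution gives a lift on $W_A$. Its pullback to $\ol W_A$ has the form $u+ta$ with $a\in\sO_{Y,y}$. On the two exceptional curves this function takes the values $t\,a(y)$ and $t+t\,a(y)$. These differ, although the curves are identified in $W_A$. So (F2) cannot be omitted, even for flat morphisms onto smooth curves.

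\subsection{A non-rational singularity of the base}

Let $X\subseteq\bP^3$ be a smooth quintic surface that contains a smooth plane cubic $E$. The divisor $K_X+E$ is nef and big, and $E$ is the only curve on which it has degree zero. By abundance for log canonical surfaces it defines a contraction $f\colon X\to Y$ of $E$ to a simple elliptic singularity. The surface $Y$ is Gorenstein and stable, and $f^*\omega_Y\cong\omega_X(E)$. Conditions (F1) and (F2) hold because $X$ and $Y$ are normal.

If $f$ extends to a deformation $X_A$, then $f_A^*\omega_{Y_A/A}\otimes\omega_{X_A/A}^{-1}$ extends $\sO_X(E)$. Since $E^2=-3$, the class of $E$ is not a multiple of the hyperplane class. By the infinitesimal Noether--Lefschetz theorem \cite{CGGH}, there is therefore a first order deformation of the quintic to which $\sO_X(E)$ does not extend. So (F3) cannot be omitted. Multiplying $X$ by a smooth curve of genus at least two gives an example with fibers of positive dimension. This completes the proof of Theorem \ref{thm:sharp}.\qed

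\begin{thebibliography}{CGGH83}

\bibitem[AV00]{AV00} D.~Abramovich and A.~Vistoli, \emph{Complete moduli for fibered surfaces}, in Recent progress in intersection theory, Birkh\"auser, 2000.

\bibitem[AV02]{AV02} D.~Abramovich and A.~Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. \textbf{15} (2002).

\bibitem[BDF+26]{CY} B.~Bakker, K.~DeVleming, S.~Filipazzi, R.~Laza, J.~Li, R.~Svaldi, C.~Wang and J.~Zhao, \emph{Deformations of fibered Calabi--Yau varieties}, arXiv:2604.14024.

\bibitem[Bea77]{Bea} A.~Beauville, \emph{Prym varieties and the Schottky problem}, Invent. Math. \textbf{41} (1977).

\bibitem[Bha12]{Bha} B.~Bhatt, \emph{Derived splinters in positive characteristic}, Compos. Math. \textbf{148} (2012).

\bibitem[BHPS13]{BHPS} B.~Bhatt, W.~Ho, Zs.~Patakfalvi and C.~Schnell, \emph{Moduli of products of stable varieties}, Compos. Math. \textbf{149} (2013).

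\bibitem[CGGH83]{CGGH} J.~Carlson, M.~Green, P.~Griffiths and J.~Harris, \emph{Infinitesimal variations of Hodge structure (I)}, Compos. Math. \textbf{50} (1983).

\bibitem[Cat91]{Cat91} F.~Catanese, \emph{Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations}, Invent. Math. \textbf{104} (1991).

\bibitem[Cat00]{Cat00} F.~Catanese, \emph{Fibred surfaces, varieties isogenous to a product and related moduli spaces}, Amer. J. Math. \textbf{122} (2000).

\bibitem[Fle84]{Fle} H.~Flenner, \emph{Restrictions of semistable bundles on projective varieties}, Comment. Math. Helv. \textbf{59} (1984).

\bibitem[Fuj78]{Fuj} T.~Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan \textbf{30} (1978).

\bibitem[GT22]{GT} H.~Guenancia and B.~Taji, \emph{Orbifold stability and Miyaoka--Yau inequality for minimal pairs}, Geom. Topol. \textbf{26} (2022), arXiv:1611.05981.

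\bibitem[Har71]{Har} R.~Hartshorne, \emph{Ample vector bundles on curves}, Nagoya Math. J. \textbf{43} (1971).

\bibitem[HK04]{HK} B.~Hassett and S.~J.~Kov\'acs, \emph{Reflexive pull-backs and base extension}, J. Algebraic Geom. \textbf{13} (2004).

\bibitem[Hor76]{Hor} E.~Horikawa, \emph{On deformations of holomorphic maps III}, Math. Ann. \textbf{222} (1976).

\bibitem[Kol86]{Kol86} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. \textbf{123} (1986).

\bibitem[Kol15]{KolCY} J.~Koll\'ar, \emph{Deformations of elliptic Calabi--Yau manifolds}, in Recent advances in algebraic geometry, Cambridge Univ. Press, 2015, arXiv:1206.5721.

\bibitem[Kol23]{KolBook} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge Univ. Press, 2023.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

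\bibitem[Kov00]{Kov} S.~J.~Kov\'acs, \emph{A characterization of rational singularities}, Duke Math. J. \textbf{102} (2000).

\bibitem[Liu12]{Liu} W.~Liu, \emph{Stable degenerations of surfaces isogenous to a product II}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2411--2427.

\bibitem[Pat16]{Pat} Zs.~Patakfalvi, \emph{Fibered stable varieties}, Trans. Amer. Math. Soc. \textbf{368} (2016), arXiv:1208.1787.

\bibitem[Rol10]{Rol} S.~Rollenske, \emph{Compact moduli for certain Kodaira fibrations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{9} (2010), 851--874.

\end{thebibliography}

\end{document}
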